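\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,graphicx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Le}{\reflectbox{L}}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\title[Contour plots for all angles and all flows]{Contour plots of the Davey--Stewartson equation for all angles and of the 2D Toda lattice for all flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Betancourt, Hahn, Posch and Reda recently showed that the pipedream algorithm of Kodama and Williams draws the asymptotic contour plots of the 2D Toda lattice and of the Davey--Stewartson equation. For the latter, their hypotheses confine all but four of the spectral angles to one sixth of the circle. We give an algorithm for arbitrary angles and every irreducible cell of the totally nonnegative Grassmannian. Each vertex of the pipedream travels along a route that depends only on the cell, and stops when a sum of four angles crosses $\pm\pi$. The same local rule handles the KP and 2D Toda hierarchies at all generic multi-times. We also find the exact range of angles in which the original algorithm is valid. For totally positive Davey--Stewartson solitons, we show that the number of combinatorial types can grow superexponentially, and that the resonant vertices fill an ellipse when the angles are equidistributed.
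\end{abstract}

\maketitle

\section{Introduction}

The defocusing Davey--Stewartson II (DS) equation,
\[
\ii q_t+\tfrac12q_{xx}-\tfrac12q_{yy}+2qQ+4|q|^2q=0,\qquad Q_{xx}+Q_{yy}=-4(|q|^2)_{xx},
\]
is an integrable model for two-dimensional wave packets. Like the Kadomtsev--Petviashvili (KP) equation and the 2D Toda lattice, it has regular line solitons indexed by a point $A$ of the totally nonnegative Grassmannian $\Gr(N,M)_{\ge0}$ and by $M$ points on a conic \cite[\S3.2]{Kod17}. For DS the conic is a circle, and the points are given by angles $\psi_1,\dots,\psi_M$. On a large scale such a solution is a web of straight segments, its \emph{asymptotic contour plot}.

For the KP equation, Kodama and Williams \cite{KW14} showed how to read this web from the \emph{reduced pipedream} of the \Le--diagram of $A$, which indexes the cell of $A$ in Postnikov's stratification \cite{Pos06}. The higher KP flows have been studied for totally positive $A$. Karpman and Kodama \cite{KK18} construct the plots by an inductive algorithm due to Huang, and Galashin, Postnikov and Williams \cite{GPW22} describe them through regular zonotopal tilings. The unbounded solitons of the 2D Toda lattice and of DS were determined by Biondini and Wang \cite{BW10} and by Biondini, Kireyev and Maruno \cite{BKM22}.

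Most recently, Betancourt, Hahn, Posch and Reda \cite{BHPR26} carried the pipedream algorithm over to the 2D Toda lattice and to DS. For DS they assume, besides a genericity condition, that
\begin{equation}\label{eq-old}
|\psi_i|<\tfrac\pi2\quad\text{and}\quad|\psi_i+\psi_j+\psi_k|<\tfrac\pi2\qquad\text{for all distinct }i,j,k.
\end{equation}
This forces at least $M-4$ angles into $(-\frac\pi6,\frac\pi6)$. Independent uniformly random angles satisfy \eqref{eq-old} with probability at most $\binom M46^{4-M}$, although the solutions are regular for all distinct angles.

In this work, we construct the DS contour plots with no restriction on the angles and no genericity assumption (Theorem \ref{thm-DS}). The pipedream itself is not the answer in general, and Theorem \ref{thm-range} says exactly for which angles it is. Its vertices have to be moved. We show that each of them lies on a route determined by the cell alone, and that the angles only decide where along the route it stops. The local rule behind the routes also gives an algorithm for the KP and 2D Toda hierarchies, for every irreducible cell and all generic multi-times (Theorem \ref{thm-general}). In all these systems, a generic plot of a cell of dimension $\delta$ has exactly $\delta-N$ white and $\delta-M+N$ black resonant vertices.

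The full circle shows behavior that is absent under \eqref{eq-old}, where each cell has a single set of labeled vertices for $t<0$. For $\Gr(N,M)_{>0}$ with $N\le M/2$, we find that the number of such sets is $\exp\Theta(M\log(N+1))$ (Theorem \ref{thm-count}). For equidistributed angles and $M\to\infty$, the vertices fill an ellipse with an explicit density (Theorem \ref{thm-ellipse}).

We use several known ideas. Recording a configuration by its inverted quadruples comes from the higher Bruhat orders, which were applied to KP solitons in \cite{DM11}. Following a configuration through a continuous motion is standard in the theory of $k$-sets \cite{AAHSW98}. For totally positive $A$, our local moves are the flips of \cite{KK18,GPW22}, and index sets made of two cyclic intervals also underlie Volkov's work on $Y$-systems \cite{Vol07}. To our knowledge, the routes, the algorithms for arbitrary cells, and Theorems \ref{thm-range}, \ref{thm-count} and \ref{thm-ellipse} are new.

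\subsection{Structure}
Section \ref{sec-prelim} fixes notation and states the results we quote. In Section \ref{sec-local}, we recover the edges of a plot from its vertices and introduce the local move. Section \ref{sec-toda} treats the 2D Toda and KP hierarchies, and Section \ref{sec-DS} treats the DS equation. Totally positive DS solitons are studied in Section \ref{sec-TP}. The proof of the counting theorem is given in the appendix.

\section{Preliminaries}\label{sec-prelim}

\subsection{Wronskian type $\tau$-functions}
Let $M\ge4$ and $[M]=\{1,\dots,M\}$. Let $A\in\Gr(N,M)_{\ge0}$ have columns $A_j$, maximal minors $\Delta_I(A)$ and matroid $\M=\{I:\Delta_I(A)\ne0\}$. As in \cite{KW14,BHPR26}, we assume throughout that $A$ is \emph{irreducible}, meaning that $\M$ has no loops and no coloops. All our solitons come from functions
\[
\tau_A=\sum_{I\in\M}\Delta_I(A)K_Ie^{\Theta_I},\qquad\Theta_I=\sum_{j\in I}\theta_j,\qquad\theta_j(\mathbf x)=\langle\mathbf k_j,\mathbf x\rangle+h_j,
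\]
with constants $K_I>0$ and $\mathbf x\in\mathbb R^2$. The vectors $\mathbf k_j$ and the \emph{heights} $h_j$ are as follows, where only finitely many times are nonzero (see \cite{KK18} and \cite[\S2.1]{BHPR26}).
\[
\begin{array}{l|c|c|c}
&\mathbf x&\mathbf k_j&h_j\\\hline
\text{KP}&(x,y)&(\kappa_j,\kappa_j^2)&\sum_{k\ge3}\kappa_j^kt_k\\
\text{2D Toda}&(x_1,x_{-1})&(\lambda_j,\lambda_j^{-1})&n\ln\lambda_j+\sum_{|k|\ge2}\lambda_j^kx_k\\
\text{2D Toda}&(x_1,n)&(\lambda_j,\ln\lambda_j)&\lambda_j^{-1}x_{-1}+\sum_{|k|\ge2}\lambda_j^kx_k\\
\text{DS}&(x,y)&2(\sin\psi_j,\cos\psi_j)&-2t\sin2\psi_j
\end{array}
\]
Here $\kappa_1<\dots<\kappa_M$, $0<\lambda_1<\dots<\lambda_M$, and
\begin{equation}\label{eq-angles}
\psi_1<\dots<\psi_M<\psi_1+2\pi .
\end{equation}
For DS we have $K_I=\prod_{i<j\in I}\sin\frac12(\psi_j-\psi_i)$, which is positive on all of \eqref{eq-angles}. The solution satisfies $Q=\partial_x^2\ln\tau_A$ and $|q|^2=1-\frac14(\partial_x^2+\partial_y^2)\ln\tau_A$.

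In every row of the table, $\mathbf k_1,\dots,\mathbf k_M$ are the vertices of a strictly convex polygon, in cyclic order. Our proofs use nothing else about them until Section \ref{sec-DS}. Indices are extended periodically to $\mathbb Z$, sets of indices are read modulo $M$, and $(i,j)$ denotes $\{i+1,\dots,j-1\}$.

\subsection{Contour plots}\label{sec-plots}
The \emph{asymptotic contour plot} $\C$ is the locus where $\max_{I\in\M}\Theta_I$ is not linear. Let $L_{ij}$ be the line $\theta_i=\theta_j$. For a triple $T=\{a,b,c\}$, let $v_T$ be the point where $\theta_a=\theta_b=\theta_c$, and put
\[
S_T=\{j:\theta_j(v_T)>\theta_a(v_T)\}.
\]
We call the parameters \emph{generic} if no four phases agree at a point.

For disjoint $X,S\subset[M]$, let $\M_{X,S}$ be the matroid of the vectors $A_j$, $j\in X$, modulo the span of the $A_s$, $s\in S$. We write $U_{k,n}$ for the uniform matroid of rank $k$ on $n$ elements. The connected matroids on three elements are $U_{1,3}$ and $U_{2,3}$.

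\begin{definition}
A pair $(T,S)$ is \textbf{white} if $\M_{T,S}=U_{1,3}$ and \textbf{black} if $\M_{T,S}=U_{2,3}$. In both cases it is \textbf{colored}. A triple $T$ is a white (resp.\ black) \textbf{resonant vertex} if $(T,S_T)$ is white (resp.\ black).
\end{definition}

We need the greedy algorithm for matroids in the following form.

\begin{lemma}[see \cite{AK06}]\label{lem-greedy}
Let $X_1,\dots,X_r$ be the level sets of $j\mapsto\theta_j(\mathbf x)$, ordered by decreasing value. The sets $I\in\M$ maximizing $\Theta_I(\mathbf x)$ are the unions $I_1\cup\dots\cup I_r$, where $I_k$ is a basis of $\M_{X_k,\,X_1\cup\dots\cup X_{k-1}}$.
\end{lemma}

If the maximizer is not unique, then two maximizers differ by one exchange, and so they have different gradients. Hence $\C$ is the set of points where the maximizer is not unique, and it lies in the union of the lines $L_{ij}$. Every disc around a point of $\C$ therefore contains two points with different unique maximizers. Since the maximizer is locally constant off $\C$, the closed set $\C$ has no isolated points.

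If no further phases agree at $v_T$, the lemma also shows that $v_T$ is a trivalent vertex of $\C$ exactly when $T$ is resonant. Its color is then the one used in \cite{KW14,BHPR26}.

\subsection{Pipedreams and ranks}
The cell of $A$ is indexed by a \Le--diagram. This is a Young diagram with blank and filled boxes, in which no filled box has blank boxes both above it and to its left. The number $\delta$ of blank boxes is the dimension of the cell \cite{Pos06}.

To form the reduced pipedream, one puts a crossing in each filled box. In each blank box one puts two elbows, joined by an edge with a white and a black end. One then deletes the initial segments of the pipes at the south-east boundary. This removes one white vertex in each of the $N$ rows and one black vertex in each of the $M-N$ columns, leaving $\delta-N$ white and $\delta-M+N$ black vertices. The edges at each vertex receive labels $[a,b]$, $[b,c]$, $[a,c]$, and we identify the vertex with the triple $\{a,b,c\}$; see \cite[\S8]{KW14} or \cite[\S2.3]{BHPR26}.

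For $T=\{a<b<c\}\subset[M]$, put $S_T^0=(0,a)\cup(b,c)$.

\begin{theorem}[{\cite[Theorem 8.5]{KW14}}]\label{thm-KW}
The white (resp.\ black) vertices of the reduced pipedream are exactly the triples $T$ for which $(T,S^0_T)$ is white (resp.\ black), each occurring once.
\end{theorem}

Kodama and Williams state that the reduced pipedream gives the KP plot with $h_j=\kappa_j^3t$ and $t<0$. In that case $\theta_j-\theta_a=t(\kappa_j-\kappa_a)(\kappa_j-\kappa_b)(\kappa_j-\kappa_c)$ at $v_T$. Thus $S_T=S_T^0$, which gives the form above.

Let $f(i)$ be the least $j>i$ such that $A_i$ lies in the span of $A_{i+1},\dots,A_j$. Modulo $M$, this is the inverse of the derangement read from the pipedream. A cyclic interval $E=\{i,\dots,j\}$ has rank $r(E)=\#\{k\in E:f(k)>j\}$. If four consecutive cyclic intervals $E_1,\dots,E_4$ partition $[M]$, then by \cite{MO17}
\begin{equation}\label{eq-rank}
r(E_1\cup E_3)=\min\bigl\{r(E_1)+r(E_3),\ r([M]\setminus E_2)+r([M]\setminus E_4)-N\bigr\}.
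\end{equation}

\section{Local moves}\label{sec-local}

We first show that the resonant vertices determine the whole plot. Let $1\le i<j\le M$. The chord from $\mathbf k_i$ to $\mathbf k_j$ separates the indices in $(i,j)$ from the others. So, far out along one end of $L_{ij}$, the phases exceeding $\theta_i$ are those indexed by $(i,j)$. We call this the \emph{initial end}.

\begin{proposition}\label{prop-edges}
For generic parameters, $\C$ is drawn as follows. Travel along each line $L_{ij}$ from its initial end, starting with the pen down if and only if $f(i)=j$. Switch the pen between up and down at $v_T$ for each resonant vertex $T\supset\{i,j\}$.
\end{proposition}

\begin{proof}
At a point of $L_{ij}$, let $S$ index the phases exceeding $\theta_i$, and call $\{i,j\}$ active if $\M_{\{i,j\},S}=U_{1,2}$. By Lemma \ref{lem-greedy}, a point other than the finitely many $v_T$ lies in $\C$ exactly when some pair is active there. As $\C$ has no isolated points, it is the closure of the set of such points.

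At the initial end $S=(i,j)$, so the pair is active if and only if $f(i)=j$. Along the line, $S$ changes only at the distinct points $v_T$ with $T=\{i,j,k\}$. Put $P=\M_{T,S_T}$. On the two sides of $v_T$, the matroid on $\{i,j\}$ is the deletion $P\setminus k$ and the contraction $P/k$.

If $P$ is $U_{1,3}$ or $U_{2,3}$, exactly one of these is $U_{1,2}$. If $k$ is a loop or a coloop of $P$, they are equal. In the remaining case $i$ or $j$ is a loop or a coloop, and neither is $U_{1,2}$. So activity switches exactly at the resonant vertices.
\end{proof}

\begin{definition}
A \textbf{frame} is a tuple $F=(a,b,c,d)\in\mathbb Z^4$ with $a<b<c<d<a+M$. The entries $a,c$ are in \textbf{odd position}, and $b,d$ are in \textbf{even position}. The frame is \textbf{standard} if its entries lie in $[M]$.
\end{definition}

The diagonals of a convex quadrilateral cross. Hence $\mu_a\mathbf k_a+\mu_c\mathbf k_c=\mu_b\mathbf k_b+\mu_d\mathbf k_d$ for unique positive weights with $\mu_a+\mu_c=\mu_b+\mu_d=1$. Put
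\[
\chi_F(h)=\mu_ah_a-\mu_bh_b+\mu_ch_c-\mu_dh_d .
\]
This number is unchanged when each $h_j$ is replaced by $\theta_j(\mathbf x)$. Take $\mathbf x=v_{F\setminus u}$ for $u\in F$. We see that the parameters are generic exactly when no $\chi_F$ vanishes, and that
\begin{equation}\label{eq-sign}
u\in S_{F\setminus u}\iff
\begin{cases}
\chi_F(h)>0&\text{if $u$ is in odd position},\\
\chi_F(h)<0&\text{if $u$ is in even position}.
\end{cases}
\end{equation}

Let $B$ be a set of indices disjoint from $F$. For $u$ in odd position, define the \emph{incoming} and \emph{outgoing} pairs
\[
\In(u)=(F\setminus u,\ B\cup u),\qquad\Out(u)=(F\setminus u,\ B).
\]
For $u$ in even position, interchange the two right-hand sides.

\begin{lemma}\label{lem-move}
Suppose that $\In(u)$ is colored. Consider $u$, its cyclic successor in $F$ and its cyclic predecessor, in this order. Let $u'$ be the first of them for which $\Out(u')$ has the color of $\In(u)$. Then $u'$ exists, and $\In(u)\mapsto\Out(u')$ is a bijection from the colored incoming pairs to the colored outgoing pairs.
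\end{lemma}

We call this bijection the \textbf{move} at $(F,B)$.

\begin{proof}
Put $P=\M_{F,B}$. The pair $(F\setminus u,B\cup u)$ has matroid $P/u$, and $(F\setminus u,B)$ has matroid $P\setminus u$. There are three cases.
\begin{itemize}
\item \emph{$P$ is disconnected.} Then $P/u$ or $P\setminus u$ can be connected only if $u$ is a loop or a coloop. In that case $P/u=P\setminus u$, and $u'=u$.
\item \emph{$P$ is $U_{1,4}$, $U_{2,4}$ or $U_{3,4}$.} A color that occurs is carried by all four contractions or by all four deletions, but not by both. Two of these pairs, in opposite positions, are incoming, and the other two are outgoing. So $u'$ is the successor of $u$.
\item \emph{$P$ is connected and not uniform.} Then $P$ has rank two and exactly one parallel pair $\{i,j\}$. Let $k,l$ be the other elements. The white minors are $P/k$ and $P/l$, and the black ones are $P\setminus i$ and $P\setminus j$. The matroid $P$ is again represented by a totally nonnegative matrix, in the induced cyclic order \cite[\S3]{ARW16}. The relation $\Delta_{ac}\Delta_{bd}=\Delta_{ab}\Delta_{cd}+\Delta_{ad}\Delta_{bc}$ shows that its only vanishing minor is neither $\Delta_{ac}$ nor $\Delta_{bd}$. Thus $i,j$ are cyclically adjacent in $F$, and so are $k,l$. Each color therefore has one incoming and one outgoing pair, in adjacent positions.\qedhere
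\end{itemize}
\end{proof}

\section{2D Toda lattice and higher flows}\label{sec-toda}

This section applies to every row of the table. Let $h$ be generic. We call a standard frame $F$ an \emph{inversion} if $\chi_F(h)<0$.

Choose reference heights $h^0$ with $\chi_F(h^0)>0$ for all standard frames. This is an open condition, and it holds for $h^0_j=-K^j$ with $K$ large. The linear forms $\chi_F$ have distinct supports. After perturbing $h^0$, we may therefore assume that the numbers $\rho_F=\chi_F(h^0)/|\chi_F(h)|$ are distinct.

\begin{algorithm}\label{alg-general}\leavevmode
\begin{enumerate}
\item Draw the reduced pipedream, and list the pair $(T,S_T^0)$ for each of its vertices $T$.
\item Take the inversions $F$ in order of increasing $\rho_F$. At each one, simultaneously replace all listed pairs $(T,S)$ with $T\subset F$ by their images under the move at $(F,S\setminus F)$.
\item Plot the points $v_T$ for the final list, and draw the edges as in Proposition \ref{prop-edges}.
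\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm-general}
For every irreducible $A\in\Gr(N,M)_{\ge0}$ and all generic heights, Algorithm \ref{alg-general} produces $\C$. The plot has exactly $\delta-N$ white and $\delta-M+N$ black resonant vertices.
\end{theorem}

\begin{proof}
Consider the heights $h^0+sh$ for $s\ge0$. We claim that, as $s$ increases, the list consists of the colored pairs $(T,S_T)$. At $s=0$ we have $S_T=S_T^0$ by \eqref{eq-sign}, so the claim is Theorem \ref{thm-KW}.

For a standard frame $F$, the function $\chi_F(h^0+sh)$ changes sign only if $F$ is an inversion. It then passes from positive to negative at $s=\rho_F$. At that moment the four phases of $F$ agree at a point $v$. No fifth phase takes the same value there, because the $\rho_F$ are distinct. Let $B$ index the phases that are larger at $v$.

By continuity and \eqref{eq-sign}, the pairs $(T,S_T)$ with $T\subset F$ are the incoming pairs of $(F,B)$ just before $\rho_F$, and the outgoing pairs just after. No other $S_T$ changes. By Lemma \ref{lem-move}, step (2) preserves the claim and the number of pairs of each color.

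For large $s$, all signs agree with those of $h$, and hence so do the sets $S_T$. Proposition \ref{prop-edges} completes the proof.
\end{proof}

\begin{example}
Consider the 2D Toda lattice in the $(x_1,x_{-1})$-plane, with $h_j=h(\lambda_j)$ and $h(\lambda)=n\ln\lambda+x_2\lambda^2$. For any constant $z$, the function $\lambda(\theta(\lambda)-z)$ differs from $\lambda h(\lambda)$ by a quadratic polynomial. So for standard $F$, the number $-\chi_F$ has the sign of the third divided difference of $\lambda h$ at $\lambda_a,\dots,\lambda_d$. Moreover $(\lambda h)'''=6x_2-n/\lambda^2$.

If $x_2=0<n$, there are no inversions, and we recover the algorithm of \cite[\S4.2]{BHPR26}. If $x_2,n>0$, then $F$ is an inversion when $\lambda_a^2>n/(6x_2)$, and it is not one when $\lambda_d^2<n/(6x_2)$.
\end{example}

\section{Davey--Stewartson equation}\label{sec-DS}

In Algorithm \ref{alg-general}, the path followed by a vertex depends on the parameters. For DS, one system of paths serves all angles and both signs of $t$. Fix $t\ne0$ and angles as in \eqref{eq-angles}. Put
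\[
\psi_{j+M}=\psi_j+2\pi,\qquad\Sigma(F)=\psi_a+\psi_b+\psi_c+\psi_d,\qquad\sigma=\pi\operatorname{sgn}t .
\]

\subsection{Routes}
The formulas behind the next lemma appear in \cite[\S5.2]{BHPR26}. We check that they hold on the whole circle.

\begin{lemma}\label{lem-trig}
For $T=\{a,b,c\}$, the point $v_T=(x,y)$ is given by
\begin{equation}\label{eq-vertex}
x+\ii y=t\bigl(e^{\ii\psi_a}+e^{\ii\psi_b}+e^{\ii\psi_c}-e^{-\ii(\psi_a+\psi_b+\psi_c)}\bigr).
\end{equation}
For every frame $F$, the number $\chi_F$ has the sign of $\sin\frac12(\Sigma(F)-\sigma)$.
\end{lemma}

\begin{proof}
Define $x,y$ by \eqref{eq-vertex}, and consider
\[
p(\psi)=8t\cos\frac{\psi+\psi_a+\psi_b+\psi_c}2\prod_{j\in\{a,b,c\}}\sin\frac{\psi-\psi_j}2 .
\]
This is a real trigonometric polynomial of degree two. Its coefficients at $e^{2\ii\psi}$ and $e^{\ii\psi}$ are $-t/(2\ii)$ and $(x+\ii y)/(2\ii)$. So it equals $x\sin\psi+y\cos\psi-t\sin2\psi$ up to a constant. Since $p$ vanishes at $\psi_a,\psi_b,\psi_c$, we get $(x,y)=v_T$, and $\theta_d-\theta_a=2p(\psi_d)$ at this point.

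For a frame $(a,b,c,d)$, the three sines in $p(\psi_d)$ are positive. Hence $\chi_F=-2\mu_dp(\psi_d)$ has the sign of $-t\cos\frac12\Sigma(F)$, which is the asserted sign.
\end{proof}

Let $R(a,b,c,d)=(b,c,d,a+M)$. This map preserves the componentwise order on frames, changes the parity of the position of each index, and adds $2\pi$ to $\Sigma$. Every frame $F$ equals $R^{w}F'$ for a unique standard frame $F'$ and a unique integer $w=w(F)$.

Given a triple $T\subset[M]$, let $u_1<\dots<u_{M-3}$ be the other elements of $[M]$. For $1\le m\le M-3$, let $F^T_m$ be the standard frame on $T\cup u_m$. Extend this to $m\in\mathbb Z$ by $F^T_{m+M-3}=RF^T_m$. The resulting sequence lists all frames that contain $T$ modulo $M$.

The sequence is strictly increasing in the componentwise order. This is clear from $F_1^T$ to $F^T_{M-3}$. To see that $F^T_{M-3}<RF^T_1$, note that for $i\le3$ the $i$-th element of $T$ lies weakly between the $i$-th entry of $F^T_{M-3}$ and the $(i+1)$-st entry of $F^T_1$, while the last entry of $RF_1^T$ exceeds $M$.

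\begin{definition}
A \textbf{step} of $T$ is an arrow $F^T_m\to F^T_{m+1}$, labeled by $T$. Each $u\notin T$ occurs in exactly one of the frames $F^T_{m+1},\dots,F^T_{m+M-3}$. Let $S$ consist of those $u$ that occur there in odd position. We call $(T,S)$ the \textbf{pair} of the step, and we give the step the color of its pair, if it has one.
\end{definition}

Four steps arrive at each frame $F=(a,b,c,d)$ and four leave it, one for each triple $F\setminus u$. Put $B(F)=(a,b)\cup(c,d)$.

\begin{lemma}\label{lem-steps}\leavevmode
\begin{enumerate}
\item The step of $F\setminus u$ arriving at $F$ has the pair $\In(u)$ of $(F,B(F))$. The one leaving $F$ has the pair $\Out(u)$.
\item The step $F_0^T\to F_1^T$ has the pair $(T,S_T^0)$.
\item For generic angles, the unique step $F\to F'$ of $T$ with $\Sigma(F)<\sigma\le\Sigma(F')$ has the pair $(T,S_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
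(1) Write $F=(p_1,\dots,p_4)$ and $p_5=p_1+M$. For either step, the frames that define $S$ lie between $F$ and $RF$, so their $i$-th entries lie in $[p_i,p_{i+1}]$. An index in $(p_i,p_{i+1})$ can therefore occur only in position $i$. This gives $S\setminus u=B(F)$. The position of $u$ is read in $F$ for the arriving step and in $RF$ for the leaving step, as the definitions of $\In(u)$ and $\Out(u)$ require.

(2) The frames that define $S$ are the standard ones. For $T=\{a<b<c\}$, the index $u$ is first or third in $T\cup u$ exactly when $u<a$ or $b<u<c$.

(3) The frames that define $S$ run from $F'$ to $RF$. By genericity they satisfy $\sigma<\Sigma<\sigma+2\pi$. Lemma \ref{lem-trig} gives $\chi>0$ for each of them, and \eqref{eq-sign} gives $S=S_T$.
\end{proof}

By part (1) and Lemma \ref{lem-move}, the move at $(F,B(F))$ matches the colored steps arriving at $F$ with those leaving it. The colored steps are thus partitioned into doubly infinite paths of constant color, which we call \textbf{routes}.

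The routes do not involve the angles or $t$. Every set between $B(F)$ and $B(F)\cup F$ is a union of at most two cyclic intervals, so each move can be computed from $f$ by \eqref{eq-rank}.

\subsection{Algorithm}

\begin{algorithm}\label{alg-DS}\leavevmode
\begin{enumerate}
\item Draw the reduced pipedream. For each of its vertices $T$, start at the step $F_0^T\to F_1^T$.
\item Follow the route of this step, forwards or backwards, to the step $F\to F'$ with
\[
\Sigma(F)<\pi\operatorname{sgn}t\le\Sigma(F').
\]
Record the triple of that step.
\item Plot the recorded triples by \eqref{eq-vertex}, and draw the edges as in Proposition \ref{prop-edges}. If plotted points coincide, switch the pen once for each relevant triple and discard segments of length zero.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm-DS}
Let $A\in\Gr(N,M)_{\ge0}$ be irreducible, let $t\ne0$, and let $\psi_1<\dots<\psi_M<\psi_1+2\pi$ be arbitrary. Then Algorithm \ref{alg-DS} produces the asymptotic contour plot of the DS soliton. For generic angles, step (2) is a color-preserving bijection from the vertices of the reduced pipedream to the resonant vertices.
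\end{theorem}

\begin{proof}
Each step raises $\Sigma$ by at least $\min_j(\psi_{j+1}-\psi_j)>0$. So $\Sigma$ increases from $-\infty$ to $\infty$ along a route, and each route has exactly one step as in (2).

The function $\Sigma-2\pi w$ takes finitely many values, and each step raises $w$ by $0$ or $1$. Hence each route also has exactly one step on which $w$ passes from $-1$ to $0$. The steps with this property are the $F_0^T\to F_1^T$.

By Lemma \ref{lem-steps}(2) and Theorem \ref{thm-KW}, the routes are therefore in bijection with the vertices of the pipedream. For generic angles, Lemma \ref{lem-steps}(3) shows that they are also in bijection with the resonant vertices. Proposition \ref{prop-edges} proves the theorem in this case.

For arbitrary angles, replace every $\psi_j$ by $\psi_j+\varepsilon$. The values of $\Sigma$ form a finite set modulo $2\pi$. So for small $\varepsilon>0$ the new angles are generic, and (2) selects the same steps as for $\varepsilon=0$. Let $\C_\varepsilon$ be the corresponding plot, and let $\varepsilon\to0$ along a sequence for which the order of the vertices on each line is constant. Lines and vertices move continuously. Thus $\C_\varepsilon$ converges to the output for $\varepsilon=0$, together with finitely many points left by collapsing segments.

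On the other hand, $\C_\varepsilon$ converges to $\C$. Indeed, near a point outside $\C$, the unique maximizer stays unique for small $\varepsilon$. A disc around a point of $\C$ contains two points with different unique maximizers. These persist for small $\varepsilon$, so the disc meets $\C_\varepsilon$. Since $\C$ has no isolated points, it equals the output for $\varepsilon=0$.
\end{proof}

\begin{remark}
The vertices move independently of each other, and no dual matrix is needed for $t>0$. If we normalize $|\psi_1|\le\pi$, then $|\psi_j-2\pi j/M|$ is bounded by an absolute constant. The sum of the entries of a frame is then $O(M)$ both at the start and at the end of step (2). Each step raises this sum, so each vertex makes $O(M)$ moves.
\end{remark}

\begin{example}
Take the regular hexagon $\psi_j=(2j-7)\pi/6$ and $t<0$. Then $\Sigma(F)\ge-\pi$ exactly when the entries of $F$ sum to at least $11$. For $\Gr(1,6)_{>0}$, the algorithm runs as follows.
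\[
\begin{array}{c|l|c}
\text{pipedream}&\text{route}&\text{plot}\\\hline
123&(0,1,2,3)\to(1,2,3,4)\to(2,3,4,5)&234\\
134&(0,1,3,4)\to(1,2,3,4)\to(1,2,4,5)&124\\
145&(0,1,4,5)\to(1,2,4,5)&145\\
156&(0,1,4,5)\to(1,2,5,6)&156
\end{array}
\]
The triples of the pipedream share an index, and those of the plot do not. So no relabeling of the pipedream gives this plot.

Next take the running example of \cite{BHPR26},
\[
A=\begin{pmatrix}1&1&0&-1&0&0\\0&0&1&1&0&0\\0&0&0&0&1&1\end{pmatrix}.
\]
Its pipedream has the white vertex $124$ and the black vertex $134$. Both arrive at the frame $(1,2,3,4)$, where $1$ and $2$ are parallel. The move turns them into the white vertex $123$ and the black vertex $234$, and both then stop.
\end{example}

\subsection{When the pipedream needs no moves}

\begin{theorem}\label{thm-range}
Let the angles be generic and $t<0$. The following are equivalent.
\begin{enumerate}
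\item For all $N$ and all irreducible $A\in\Gr(N,M)_{\ge0}$, the resonant vertices and their colors are those of the reduced pipedream.
\item The same holds for all $N$ and $A\in\Gr(N,M)_{>0}$.
\item We have $\cos\frac12(\psi_a+\psi_b+\psi_c+\psi_d)>0$ for all $1\le a<b<c<d\le M$.
\end{enumerate}
For angles in $(-\frac\pi2,\frac\pi2)$, condition (3) says that $\psi_1+\dots+\psi_4>-\pi$ and $\psi_{M-3}+\dots+\psi_M<\pi$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-trig}, condition (3) says that there are no inversions. Then $S_T=S^0_T$ for all $T$, which gives (1) by Theorem \ref{thm-KW}. Clearly (1) implies (2).

For totally positive $A$, a pair $(T,S)$ is white exactly when $|S|=N-1$. Thus (2), applied with $N=|S_T^0|+1$, gives $|S_T|=|S_T^0|$ for every $T$. By \eqref{eq-sign}, an inversion $T\cup u$ with $u$ in position $i$ contributes $(-1)^{i+1}$ to $|S_T^0|-|S_T|$, and the other standard frames contribute nothing.

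Let $\omega(T)$ be the determinant with rows $(j,j^2,j^3)$, for $j\in T$ in increasing order. Expanding Vandermonde determinants along their column of ones, we get
\[
0=\sum_T\omega(T)\bigl(|S_T^0|-|S_T|\bigr)=\sum_{F\text{ inversion}}\ \prod_{i<j\in F}(j-i).
\]
Every term on the right is positive, so there are no inversions.
\end{proof}

\begin{remark}
The angles in the DS example of \cite[\S5.2]{BHPR26} violate \eqref{eq-old}, since $\psi_4+\psi_5+\psi_6=37\pi/42$. Their extreme sums of four angles are $-17\pi/30$ and $67\pi/84$. So Theorem \ref{thm-range} explains the agreement observed there.
\end{remark}

\section{Totally positive solitons}\label{sec-TP}

In this section we consider DS solitons with $A\in\Gr(N,M)_{>0}$ and fixed $t<0$. A pair $(T,S)$ is white if $|S|=N-1$, black if $|S|=N-2$, and uncolored otherwise. By Lemma \ref{lem-steps}(1), every frame on a route satisfies
\begin{equation}\label{eq-TP}
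(b-a)+(d-c)\in\{N-1,N,N+1\}.
\end{equation}
Its matroid $\M_{F,B(F)}$ is $U_{3,4}$, $U_{2,4}$ or $U_{1,4}$, so the move always passes to the cyclic successor.

Let $D(N,M)$ be the number of different sets of colored resonant vertices that occur as the angles range over all generic values. The following theorem is proved in Appendix \ref{app-count}.

\begin{theorem}\label{thm-count}
With $m=\min(N,M-N)$, we have
\[
(1+m/2)^{\lfloor M/8\rfloor}\le D(N,M)\le(5m)^{2M}.
\]
In particular, $\log D(N,M)=\Theta(M\log(m+1))$ uniformly in $N$ and $M\ge8$.
\end{theorem}

Although there are many types, evenly spread angles produce a single limit shape. We use the coordinates
\[
X=\frac{x-y}{\sqrt2\,t},\qquad Y=\frac{x+y}{\sqrt2\,t}.
\]

\begin{theorem}\label{thm-ellipse}
Let $M\to\infty$ with $\pi N/M\to\gamma\in(0,\pi)$. Choose generic angles whose empirical distribution converges weakly to the uniform measure on the circle. Then the set of points $v_T$, for resonant $T$, converges in Hausdorff distance to the filled ellipse
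\[
\mathcal E:\qquad\frac{X^2}{16\cos^4(\gamma/2)}+\frac{Y^2}{16\sin^4(\gamma/2)}\le1 .
\]
The empirical distribution of the vertices of either color converges weakly to the measure
\[
\frac{d\xi\,d\eta}{2\gamma(\pi-\gamma)\sqrt{(1-\xi^2)(1-\eta^2)}}\quad\text{on }\mathcal E,
\]
where
\[
\xi=\frac X{4\cos(\gamma/2)}-\frac Y{4\sin(\gamma/2)},\qquad\eta=\frac X{4\cos(\gamma/2)}+\frac Y{4\sin(\gamma/2)}.
\]
\end{theorem}

The hypothesis holds almost surely for independent uniform angles. For $N=M/2$, the ellipse is the disc of radius $2|t|$ in the $(x,y)$-plane.

\begin{proof}
\emph{Position of a vertex.} Weak convergence to the uniform measure is uniform over arcs. Hence $\psi_j-\psi_i=2\pi(j-i)/M+o(1)$, uniformly in $i$ and $j$.

Let $F=(a,b,c,d)$ be the head of a step selected by Algorithm \ref{alg-DS}. A step raises $\Sigma$ by $\psi_j-\psi_i$ for some $0<j-i\le4$, so $\Sigma(F)=-\pi+o(1)$. By \eqref{eq-vertex}, the vertex lies at
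\[
x+\ii y=t\sum_{j\in F}e^{\ii\psi_j}+o(1).
\]
Put $\alpha=\pi(b-a)/M$ and $\beta=\pi(c-b)/M$. By \eqref{eq-TP}, the point $(\alpha,\beta)$ lies within $o(1)$ of the rectangle $\mathcal R=[0,\gamma]\times[0,\pi-\gamma]$. Put $\phi=\alpha+\beta$ and $\phi'=\beta+\gamma-\alpha$. Up to $o(1)$,
\[
\frac{\psi_a+\psi_c}2=-\frac\pi4-\frac\gamma2,\qquad\frac{\psi_b+\psi_d}2=-\frac\pi4+\frac\gamma2,\qquad\frac{\psi_c-\psi_a}2=\phi,\qquad\frac{\psi_d-\psi_b}2=\phi'.
\]
Therefore
\[
X+\ii Y=e^{\ii\pi/4}\,\frac{x+\ii y}t=2e^{-\ii\gamma/2}\cos\phi+2e^{\ii\gamma/2}\cos\phi'+o(1).
\]
This says that $(\xi,\eta)=(\cos\phi,\cos\phi')+o(1)$, uniformly over all vertices.

\emph{Image of the rectangle.} In the coordinates $(\phi,\phi')$, the set $\mathcal R$ is given by $|\phi-\phi'|\le\gamma\le\phi+\phi'\le2\pi-\gamma$. This is the part of $[0,\pi]^2$ where $\cos(\phi+\phi')\le\cos\gamma\le\cos(\phi-\phi')$. With $\xi=\cos\phi$ and $\eta=\cos\phi'$, the condition reads $(\cos\gamma-\xi\eta)^2\le(1-\xi^2)(1-\eta^2)$, that is,
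\[
\sin^2\tfrac\gamma2\,(\xi+\eta)^2+\cos^2\tfrac\gamma2\,(\eta-\xi)^2\le\sin^2\gamma .
\]
This inequality defines $\mathcal E$, and it implies $|\xi|,|\eta|\le1$. So $(\alpha,\beta)\mapsto(\cos\phi,\cos\phi')$ is a homeomorphism from $\mathcal R$ onto $\mathcal E$. Since $d\phi\,d\phi'=2\,d\alpha\,d\beta$, it carries the uniform probability measure on $\mathcal R$ to the stated measure.

\emph{Equidistribution.} It remains to show that the points $(\alpha,\beta)$ of either color equidistribute in $\mathcal R$. By Theorem \ref{thm-KW}, the white (resp.\ black) vertices of the pipedream are the triples $T=\{i<j<k\}$ with $(i-1)+(k-j-1)$ equal to $N-1$ (resp.\ $N-2$). So the point with coordinates $i$ and $j-i$ runs once through the lattice points of $[0,N]\times[0,M-N]$, with $O(M)$ exceptions.

With $O(M)$ further exceptions, $F_1^T=(1,i,j,k)$, and the four cyclic differences of this frame are at least $2$. Since the move passes to the successor, the route of $T$ raises the four entries by one in turn, periodically. Each difference thus stays within $1$ of its initial value along the whole route. Wherever the route stops, we have $\alpha=\pi i/M+O(1/M)$ and $\beta=\pi(j-i)/M+O(1/M)$. This proves the equidistribution, and both claims follow.
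\end{proof}

\section{Conclusion and Outlook}

The reduced pipedream determines the DS contour plot for every choice of angles, once its vertices are moved along their routes (Algorithm \ref{alg-DS}). The same move gives the plots of the KP and 2D Toda hierarchies at all generic multi-times (Algorithm \ref{alg-general}). The algorithms of \cite{KW14,BHPR26} are the case without inversions.

Like those algorithms, ours concern asymptotic plots, in which the constants $\ln(\Delta_I(A)K_I)$ are dropped. In particular, the limit $|t|\to\infty$ precedes $M\to\infty$ in Theorem \ref{thm-ellipse}. It would be interesting to know how fast $|t|$ must grow with $M$ for the ellipse to appear in the solution itself. We also leave open the leading constant in Theorem \ref{thm-count}.

\begin{thebibliography}{AAHSW98}

\bibitem[AAHSW98]{AAHSW98} A.~Andrzejak, B.~Aronov, S.~Har-Peled, R.~Seidel and E.~Welzl, \emph{Results on $k$-sets and $j$-facets via continuous motion}, Proc. 14th Symposium on Computational Geometry, 1998.

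\bibitem[AK06]{AK06} F.~Ardila and C.~Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B 96 (2006).

\bibitem[ARW16]{ARW16} F.~Ardila, F.~Rinc\'on and L.~Williams, \emph{Positroids and non-crossing partitions}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[BHPR26]{BHPR26} R.~N.~Betancourt, M.~A.~Hahn, V.~Posch and V.~Reda, \emph{Combinatorial geometry of the 2D Toda lattice and Davey Stewartson equation}, arXiv:2607.20109.

\bibitem[BKM22]{BKM22} G.~Biondini, D.~Kireyev and K.~Maruno, \emph{Soliton resonance and web structure in the Davey--Stewartson system}, J. Phys. A 55 (2022).

\bibitem[BW10]{BW10} G.~Biondini and D.~Wang, \emph{On the soliton solutions of the two-dimensional Toda lattice}, J. Phys. A 43 (2010).

\bibitem[DM11]{DM11} A.~Dimakis and F.~M\"uller-Hoissen, \emph{KP solitons, higher Bruhat and Tamari orders}, arXiv:1110.3507.

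\bibitem[GPW22]{GPW22} P.~Galashin, A.~Postnikov and L.~Williams, \emph{Higher secondary polytopes and regular plabic graphs}, Adv. Math. 407 (2022).

\bibitem[KK18]{KK18} R.~Karpman and Y.~Kodama, \emph{Triangulations and soliton graphs for totally positive Grassmannian}, arXiv:1808.01587.

\bibitem[Kod17]{Kod17} Y.~Kodama, \emph{KP Solitons and the Grassmannians}, Springer, 2017.

\bibitem[KW14]{KW14} Y.~Kodama and L.~Williams, \emph{KP solitons and total positivity for the Grassmannian}, Invent. Math. 198 (2014).

\bibitem[MO17]{MO17} R.~Mcalmon and S.~Oh, \emph{The rank function of a positroid and non-crossing partitions}, arXiv:1709.01580.

\bibitem[Pos06]{Pos06} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[Vol07]{Vol07} A.~Yu.~Volkov, \emph{On the periodicity conjecture for $Y$-systems}, Comm. Math. Phys. 276 (2007).

\end{thebibliography}

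\appendix
\section{Proof of Theorem \ref{thm-count}}\label{app-count}

Adding $\pi/2$ to all angles changes the sign of every $\chi_F$. This replaces each $S_T$ by its complement in $[M]\setminus T$, and so it turns white and black vertices for $N$ into black and white vertices for $M-N$. Hence $D(N,M)=D(M-N,M)$, and we may assume $m=N\le M/2$.

\subsection*{Upper bound}
By Theorem \ref{thm-DS}, the colored vertices are determined by the signs of $\Sigma(F)+\pi$ on the frames satisfying \eqref{eq-TP}. After shifting all angles by a multiple of $2\pi$, we may assume $-\pi/4\le\psi_1<7\pi/4$.

For $0\le l\le M$, let $H(l)$ be the largest integer $a$ with $\psi_a+\psi_{a+l}<-\pi/2$. Then $1-M\le H(0)\le0$ and $H(l+1)\in\{H(l),H(l)-1\}$. So there are at most $M2^M$ possible functions $H$.

Fix $H$, and let $F$ satisfy \eqref{eq-TP} with $c-a=l$. Since $b-a\le N$ and $d-c\le N$,
\[
2(\psi_a+\psi_c)<\Sigma(F)<2(\psi_{a+N}+\psi_{c+N}).
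\]
Thus $H$ determines the sign of $\Sigma(F)+\pi$ unless $H(l)-N<a\le H(l)$. There remain at most $M$ choices of $l$, $N$ of $a$, $N$ of $b$ and three of $d$.

These frames define at most $K=3N^2M$ affine hyperplanes in the space $\mathbb R^M$ of angles. The hyperplanes cut it into at most $\sum_{i\le M}\binom Ki\le(eK/M)^M$ open regions. Therefore
\[
D(N,M)\le M2^M(3eN^2)^M\le(5N)^{2M}.
\]

\subsection*{Lower bound}
For $0\le q<\lfloor M/8\rfloor$ and $q<p\le q+\lceil N/2\rceil$, put
\[
F_{p,q}=(-p,\,-q,\,p,\,N+1+q).
\]
This is a frame, because $p+q+N+1\le M/4+3N/2-1/2<M$. We have $p<M/2$ and $|B(F_{p,q})|=N-1$, and the entries sum to $N+1$.

Take $\psi_j=\psi_*+2\pi j/M+\varepsilon_j$, where $\varepsilon$ is small and $M$-periodic, and $4\psi_*+2\pi(N+1)/M=-\pi$. Then
\[
\Sigma(F_{p,q})+\pi=\alpha_p+\beta_q,\qquad\alpha_p=\varepsilon_{-p}+\varepsilon_p,\qquad\beta_q=\varepsilon_{-q}+\varepsilon_{N+1+q}.
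\]

The plot detects the sign of this number. Let $T$ consist of the first three entries of $F_{p,q}$. If the number is small and positive, the step of $T$ arriving at $F_{p,q}$ crosses $-\pi$. By Lemma \ref{lem-steps} we then have $|S_T|=N-1$, so $T$ is white. If the number is small and negative, the leaving step crosses $-\pi$. Then $|S_T|=N$, so $T$ is not resonant.

Next we show that the forms $\alpha_p$ and $\beta_q$ are linearly independent. The $\alpha_p$ have pairwise disjoint supports, and so do the $\beta_q$. A nontrivial relation must therefore involve some $\beta_q$, and we take the least such $q$. Its variable $\varepsilon_{-q}$ can be cancelled only by $\alpha_q$. The variable $\varepsilon_q$ of $\alpha_q$ can then be cancelled only by $\beta_{q-N-1}$. This contradicts the choice of $q$.

We may thus give the $\alpha_p$ distinct values. Independently for each $q$, we may place $-\beta_q$ in any of the $\lceil N/2\rceil+1$ open intervals cut out by the $\alpha_p$ with $q<p\le q+\lceil N/2\rceil$. Different choices give different sign patterns. Each pattern holds on an open cone of vectors $\varepsilon$, so it is attained by arbitrarily small $\varepsilon$ with generic angles. Hence $D(N,M)\ge(1+N/2)^{\lfloor M/8\rfloor}$. \qed

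\end{document}
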